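\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{Contact process and percolation with random ranges:\\ short proofs and a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the extinction and survival theorems of Gomes and de Lima for a contact process on $\Z^d$ in which each vertex has a random range, distributed as $N$ and resampled at rate one. One further estimate closes the gap between the hypotheses of these theorems: the critical infection rate is positive if and only if $E[N^d]<\infty$. We also obtain the corresponding criterion for their anisotropic oriented percolation model.
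\end{abstract}

\bigskip

\noindent{\footnotesize Keywords: contact process; random range; long-range oriented percolation \\
MSC numbers: 60K35, 82B43}

\section{Introduction}

\subsection{Models and Results}

\noindent Fix an integer $d\geq1$, a rate $\lambda>0$ and a random variable $N$ with values in $\Z_+=\{0,1,\dots\}$. We write $o$ for the origin of $\Z^d$ and $|\cdot|$ for the $\ell_1$ norm. The Contact Process with Dynamical Range (CPDR) of Gomes and de Lima~\cite{GL} is built from the following independent objects:
\begin{itemize}
\item for each $x\in\Z^d$, a Poisson process $\R_x$ of rate $1$, the \emph{recoveries};
\item for each unordered pair $x\neq y$, a Poisson process $\I_{\langle x,y\rangle}$ of rate $\lambda$, the \emph{infection times};
\item for each $x\in\Z^d$, a Poisson process $\T_x$ of rate $1$, the \emph{updates};
\item independent copies of $N$, one given to each vertex at time $0$ and one at each of its updates.
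\end{itemize}
The \emph{range} $r_x(t)$ is the last copy of $N$ given to $x$ up to time $t$. A vertex $y$ is \emph{infected} at time $t$ if there are $m\geq0$, vertices $o=x_0,\dots,x_m=y$ and times $0=t_0<\dots<t_m\leq t_{m+1}=t$ such that
\begin{itemize}
\item $[t_k,t_{k+1}]\cap\R_{x_k}=\emptyset$ for $0\leq k\leq m$;
\item $t_{k+1}\in\I_{\langle x_k,x_{k+1}\rangle}$ and $|x_{k+1}-x_k|\leq r_{x_k}(t_{k+1})$ for $0\leq k<m$.
\end{itemize}
Let $\zeta_t$ be the set of vertices infected at time $t$. Put $V(r)=\#\{y\in\Z^d:|y|\leq r\}$ and $\mu=E[V(N)]$, so that $\mu$ is finite exactly when $E[N^d]$ is. We prove the following two theorems.

\begin{theorem}\label{ext}
If $E[N^d]<\infty$, then
\begin{equation}
P(\zeta_t\neq\emptyset,\ \forall t\geq0)=0\quad\text{for all } 0<\lambda<1/(2\mu).
\end{equation}
\end{theorem}

\begin{theorem}\label{surv}
If $E[N^d]=\infty$, then
\begin{equation}
P(\zeta_t\neq\emptyset,\ \forall t\geq0)>0\quad\text{for all }\lambda>0.
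\end{equation}
\end{theorem}

These contain the main results of~\cite{GL}, where Theorem~\ref{surv} is proved under the hypothesis
\begin{equation}\label{hyp}
\limsup_{n\to\infty}\, nP(N^d\geq n)>0.
\end{equation}
Since $nP(N^d\geq n)\leq E[N^d;N^d\geq n]$, condition~\eqref{hyp} implies $E[N^d]=\infty$. The converse fails, for instance when $P(N^d\geq n)$ is of order $1/(n\log n)$.

The second model of~\cite{GL} is Anisotropic Percolation with Random Range (APRR). Let $d\geq2$, let $\vec e_1,\dots,\vec e_d$ be the unit coordinate vectors, and let $p,q\in[0,1]$. Each \emph{horizontal} oriented bond $(x,x+n\vec e_1)$, $n\geq1$, is open with probability $p$, and each \emph{vertical} oriented bond $(x,x+\vec e_i)$, $i\geq2$, is open with probability $q$. Each vertex $x$ has a range $N_x$ distributed as $N$, and all these choices are independent. The random graph $G_{\mathbf N}$ consists of the vertical bonds and of the horizontal bonds $(x,x+n\vec e_1)$ with $n\leq N_x$. Let $\theta(p,q)$ be the probability that infinitely many vertices can be reached from $o$ along open oriented paths of $G_{\mathbf N}$.

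\begin{theorem}\label{sub}
If $EN<\infty$ and $p<1$, then $\theta(p,q)=0$ for all sufficiently small $q>0$.
\end{theorem}

\begin{theorem}\label{super}
If $EN=\infty$, then $\theta(p,q)>0$ for all $p,q>0$.
\end{theorem}

Theorem~\ref{sub} is due to~\cite{GL}, and so is Theorem~\ref{super} in the case $\limsup_n nP(N\geq n)>0$. We do not revisit the results of that paper for $q=0$.

\subsection{Related Works}

\noindent The contact process and its graphical construction are due to Harris~\cite{Ha1,Ha2}. It has been studied on one-dimensional long-range percolation graphs by Can~\cite{Can} and Jahnel-L\"uchtrath-M\"onch~\cite{JLuM}, on dynamical percolation by Linker-Remenik~\cite{LR}, and on dynamical long-range percolation by Seiler-Sturm~\cite{SS}. The work closest to ours is~\cite{GL}. We know of no other proof of its theorems, and of no earlier treatment of the distributions that it leaves uncovered.

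In~\cite{GL}, extinction is proved by covering the infection paths with inductively defined space-time atoms, which are compared with a branching process. We replace this by one drift computation. Hiding the environment until the infection uses it, and giving each vertex a score whose sum is a supermartingale, are techniques of Jacob-M\"orters~\cite{JM} and Jacob-Linker-M\"orters~\cite{JLM} (the ``wait-and-see'' process). Their use on infinite graphs was suggested in~\cite{SS}. As with the atoms of~\cite{GL}, we keep track of a recovered vertex until its next update.

For survival we keep three ideas of~\cite{GL}: a tall space-time block contains a vertex whose range exceeds the width of the block; the Borel-Cantelli lemma provides vertices able to infect it; and the blocks are compared with oriented percolation. In that paper the connections are built by an exploration algorithm, with two kinds of renormalized bonds and a case analysis that keeps them independent. Here we follow a path backwards from the later long-range vertex, and let the earlier one hit this path. This succeeds with probability close to one, so a union bound connects \emph{all} long-range vertices in consecutive blocks. No exploration is needed, and all dimensions are treated at once.

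Passing from~\eqref{hyp} to $E[N^d]=\infty$ takes one more inequality, \eqref{tele}, which compares consecutive scales and which we believe to be new. A different recursion over scales was used by Athreya-Swart~\cite{AS} to prove survival on the hierarchical group. The proof of Theorem~\ref{sub} uses cut points, as in~\cite{Sc,GGJR,GL}, together with the argument behind Kac's lemma~\cite{Kac}.

\subsection{Outline of the paper}

\noindent Theorems~\ref{ext} and~\ref{surv} are proved in Section~\ref{s2}, and Theorems~\ref{sub} and~\ref{super} in Section~\ref{s3}. Beyond textbook facts, we use only the standard comparison theorem for finitely dependent oriented percolation, stated in Subsection~\ref{s22}.

From now on, $x_i$ is the $i$-th coordinate of $x$ and $\|x\|=\max_i|x_i|$. Boxes are understood as sets of lattice points.

\section{Contact process with dynamical range}\label{s2}

\noindent For Theorem~\ref{ext} we exhibit a function with negative drift. For Theorem~\ref{surv} we find a discrete oriented model inside the CPDR and show that it percolates.

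\subsection{Proof of Theorem~\ref{ext}}

\noindent First allow only infection paths inside a finite set $\Lambda\ni o$. Replacing $N$ by the minimum of $N$ and the $\ell_1$ diameter of $\Lambda$ does not change this process, and keeps $E[V(N)]\leq\mu$.

Let $K_t\supseteq\zeta_t$ be the set of vertices that have been infected at some moment since they received their current range. The current range of a vertex outside $K_t$ has had no effect so far, so we may postpone sampling it until the vertex enters $K_t$. Then $(\zeta_t,K_t,(r_x(t))_{x\in K_t})$ is a Markov chain with finitely many states. Define
\begin{equation}
F_t=(1-\lambda\mu)\,|\zeta_t|+\lambda\sum_{x\in K_t}V(r_x(t))\ \geq0,
\end{equation}
and note that $E[F_0]\leq1$. An update at a healthy vertex of $K_t$ removes it from $K_t$ and lowers $F$. Every other transition is caused by an infected vertex $x$:
\begin{itemize}
\item at rate $1$ it recovers, and $F$ changes by $-(1-\lambda\mu)$;
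\item at rate $1$ it is updated, and the mean change of $F$ is at most $\lambda\mu-\lambda V(r_x)$;
\item at rate at most $\lambda V(r_x)$ it infects a healthy vertex, whose range is sampled if it was outside $K_t$, and the mean change of $F$ is at most $(1-\lambda\mu)+\lambda\mu=1$.
\end{itemize}
The terms $\lambda V(r_x)$ cancel, so the drift of $F_t$ is at most $-(1-2\lambda\mu)|\zeta_t|$. By Dynkin's formula,
\begin{equation}
E\int_0^\infty|\zeta_t|\,dt\leq\frac1{1-2\lambda\mu}.
\end{equation}
Each infection path visits finitely many vertices, so monotone convergence as $\Lambda\uparrow\Z^d$ gives the same bound for the CPDR. The integral is infinite on the event of survival, which therefore has probability zero.
\qed

\subsection{Proof of Theorem~\ref{surv}}\label{s22}

\noindent\textbf{A discrete model.} Its \emph{sites} are the pairs $(x,n)\in\Z^d\times\Z$, where $x$ is the position and $n$ is the time. There is a \emph{bond} from $(x,n)$ to $(y,n+1)$ whenever $y_1>x_1$. Independently, each site $u$ receives a \emph{radius} $\rho_u$, distributed as a $\Z_+$-valued variable $\rho$, and each bond is \emph{marked} with probability $s>0$. The bond from $u=(x,n)$ to $(y,n+1)$ is \emph{open} if it is marked and $\|y-x\|\leq\rho_u$. We write $u\to u'$ if an open path leads from $u$ to $u'$. The \emph{variables at} a site are its radius and the marks of the bonds leaving it.

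\begin{proposition}\label{prop}
There is an absolute constant $s_0<1$ such that, if $s\geq s_0$ and $E[\rho^d]=\infty$, then with positive probability an infinite open path starts at $(o,0)$.
\end{proposition}

Let us deduce the theorem. Choose $M$ such that $s:=1-e^{-\lambda M}\geq s_0$. To a site $u=(x,n)$ with $n\geq0$ we assign the vertex $\varphi(u)=2x+n\vec e_1$ and the time window $[nM,(n+2)M)$. Call $u$ \emph{steady} if, in this window, $\varphi(u)$ has no recovery and exactly one update, which falls in the first half. This has probability $\kappa=Me^{-4M}$. If $u$ is steady and $r$ is the range given at that update, set $\rho_u=\lfloor r/(3d)\rfloor$; otherwise set $\rho_u=0$. Mark the bond from $u$ to $u'=(y,n+1)$ if $\I_{\langle\varphi(u),\varphi(u')\rangle}$ meets $[(n+1)M,(n+2)M)$.

Distinct sites with the same vertex have disjoint windows, and distinct bonds with the same $n$ use distinct pairs of vertices. Hence the radii and marks are independent, and we have built the discrete model at times $n\geq0$, with
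\begin{equation}\label{law}
P(\rho\geq j)=\kappa\,P(N\geq3dj),\qquad j=1,2,\dots
\end{equation}
In particular $E[\rho^d]=\infty$. Suppose that the bond from $u$ to $u'$ is open. Then $\varphi(u)$ does not recover in its window, and throughout the second half its range is at least $3d\|y-x\|\geq|\varphi(u')-\varphi(u)|$. So if $\varphi(u)$ is infected in the first half of its window, it passes the infection to $\varphi(u')$ in the first half of the window of $u'$. An infinite open path from $(o,0)$ therefore implies survival, and it remains to prove Proposition~\ref{prop}.

\medskip
\noindent\textbf{Backward paths.} For $k\geq0$, put
\begin{equation}
\pi_k=P(\rho\geq4^{k+1})>0\quad\text{and}\quad\eps_k=4^{kd}\pi_k .
\end{equation}
When $k$ is fixed we write $L=4^k$ and call a site a \emph{hub} if its radius is at least $4L$. Thus a cube of side $L$ contains on average $\eps_k$ hubs per unit of time.

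For a site $u=(z,n)$, let $\tau_k(u)$ be the largest number of sites in an open path that ends at $u$ and has all its positions in $z+[-L,L]^d$. Write $\tau_k=\tau_k(o,0)$. These variables are finite, because first coordinates increase along a path, and $1\leq\tau_k\leq\tau_{k+1}$. The next lemma says that, at suitable scales, backward paths last much longer than the waiting time for a hub.

\begin{lemma}\label{lem}
If $E[\rho^d]=\infty$, then $\liminf_{k\to\infty}P(\tau_k\leq a/\eps_k)=0$ for every $a>0$.
\end{lemma}

In the case treated in~\cite{GL} the lemma is immediate. Since $\sum_{y:\,y_1<0}sP(\rho\geq\|y\|)=\infty$, the Borel-Cantelli lemma shows that almost surely every site has an open incoming bond. Following such bonds backwards, we see that $\tau_k\to\infty$ almost surely. This proves the lemma whenever $\limsup_k\eps_k>0$, which holds under~\eqref{hyp}. Indeed, by~\eqref{law}, $nP(N^d\geq n)\leq(48d)^d\eps_k/\kappa$ when $3d\,4^{k+1}\leq n^{1/d}<3d\,4^{k+2}$. The general case is proved at the end of this subsection.

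\medskip
\noindent\textbf{Proof of Proposition~\ref{prop}.} We use the following standard fact.
\begin{quote}
There is $\delta\in(0,1)$ with this property. Suppose that each $v\in\Z^2$ is \emph{good} with probability at least $1-\delta$, independently of the joint status of the points $w$ with $\|w-v\|>3$. Then with positive probability there is an infinite sequence of good points with increments in $\{(2,1),(3,1)\}$.
\end{quote}
Indeed, by~\cite[Theorem 0.0]{LSS} the good points dominate an independent field whose density tends to $1$ as $\delta\to0$. The two increments generate a copy of the oriented square lattice, whose critical probability for site percolation is less than $1$~\cite[Section 10]{Du}.

Set $A=\log(2/\delta)$, $\eta=\delta/(8(A+1)^2)$ and $s_0=1-\eta$. By Lemma~\ref{lem} we can fix $k$ with
\begin{equation}\label{choice}
P(\tau_k\leq2A/\eps_k)\leq\eta .
\end{equation}
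Let $H=\lceil A/\eps_k\rceil$. Since $L^dH\geq A/\pi_k$, we can choose a set $\B\subseteq[0,L)^d\times[0,H)$ of exactly $\lceil A/\pi_k\rceil$ sites. For $(i,n)\in\Z^2$ let $\B_{i,n}=\B+(iL\vec e_1,nH)$. Call $(i,n)$ \emph{good} if
\begin{itemize}
\item $\B_{i,n}$ contains a hub, and
\item $u\to u'$ for every hub $u\in\B_{i,n}$ and every hub $u'\in\B_{i+2,n+1}\cup\B_{i+3,n+1}$.
\end{itemize}
Paths move forward in time and in the first coordinate. So this event depends only on the variables at sites with first coordinate in $[iL,(i+4)L)$ and time in $[nH,(n+2)H)$, which gives the required independence.

To bound its probability, take $(i,n)=(0,0)$ and fix sites $u=(z,t)\in\B_{0,0}$ and $u'=(z',t')\in\B_{2,1}\cup\B_{3,1}$. We have $0\leq t'-t-1\leq2H-2<2A/\eps_k$. By~\eqref{choice}, with probability at least $1-\eta$ some site $(x,t+1)$ is joined to $u'$ by an open path with positions in $z'+[-L,L]^d$. This event, and the lexicographically first such $x$, depend only on the variables at times strictly between $t$ and $t'$. They are therefore independent of the variables at $u$ and $u'$.

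Now $z\in[0,L)^d$ and $x\in[L,4L)\times[-L,2L)^{d-1}$, so $x_1>z_1$ and $\|x-z\|\leq4L$. If $u$ is a hub, the bond from $u$ to $(x,t+1)$ is thus open as soon as it is marked, which has probability $s\geq1-\eta$. Hence
\begin{equation}
P(u\text{ and }u'\text{ are hubs},\ u\not\to u')\leq2\eta\,\pi_k^2 .
\end{equation}
There are $2|\B|^2$ such pairs, and $A\leq|\B|\pi_k\leq A+1$. It follows that
\begin{equation}
P\big((0,0)\text{ is not good}\big)\leq(1-\pi_k)^{|\B|}+4\eta\,(|\B|\pi_k)^2\leq e^{-A}+4\eta(A+1)^2=\delta .
\end{equation}
So with positive probability there is an infinite sequence of good points as above. Choosing a hub in each of their blocks produces an infinite open path. By countability and translation invariance, such a path starts at $(o,0)$ with positive probability.
\qed

\smallskip
The survival theorem of~\cite{GL} is now completely proved. What follows is needed only when~\eqref{hyp} fails.

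\medskip
\noindent\textbf{Proof of Lemma~\ref{lem} in general.} We show that $E[1/\tau_k]$ drops by an amount of order $\eps_k$ at each scale where backward paths are short. Fix $k$, and let $Q=[-L,L]^d$ and $D=[-3L,-2L)^d$. For $y\in D$, the box $y+Q$ is disjoint from $Q$ and contained in $[-4L,4L]^d$, and every $x\in Q$ satisfies $x_1>y_1$ and $\|x-y\|\leq4L$.

Condition on the variables in $Q\times\Z$. They determine $T:=\tau_k$ and a path $\gamma$ attaining it, which occupies the times $-T+1,\dots,0$. For $y\in D$ and an integer $j\in[T/2,T]$, call $(y,-j)$ an \emph{entrance} if it is a hub and its bond to the site of $\gamma$ at time $-j+1$ is marked, hence open. There are at least $L^dT/2$ candidates, and each is an entrance independently with probability $s\pi_k$. So an entrance exists with conditional probability at least $1-e^{-s\eps_kT/2}$.

In that case let $w=(y,-j)$ be the entrance with the smallest $j$, breaking ties lexicographically. Outside $Q\times\Z$, finding $w$ involves only variables at times $\geq-j$, whereas $\tau_k(w)$ depends only on the variables in $(y+Q)\times(-\infty,-j)$. Hence, conditionally also on $w$, the variable $\tau_k(w)$ has the original law of $\tau_k$. If $\tau_k(w)\geq T$, then a path attaining $\tau_k(w)$, followed by the last $j$ sites of $\gamma$, shows that $\tau_{k+1}\geq3T/2$, that is, $1/\tau_k-1/\tau_{k+1}\geq1/(3T)$.

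Let $T'$ be an independent copy of $T$. Since $\tau_{k+1}\geq\tau_k$ always, we obtain
\begin{equation}\label{tele}
\begin{split}
E\Big[\frac1{\tau_k}\Big]-E\Big[\frac1{\tau_{k+1}}\Big]
&\geq E\Big[\frac{1-e^{-s\eps_kT/2}}{3T}\,;\ T'\geq T\Big]\\
&\geq c\,\eps_k\,P(T\leq T'\leq a/\eps_k)\ \geq\ \frac c2\,\eps_k\,P(\tau_k\leq a/\eps_k)^2,
\end{split}
\end{equation}
where $c=(1-e^{-sa/2})/(3a)$. The second inequality holds because $(1-e^{-sh/2})/h$ is decreasing in $h>0$, and the third by symmetry between $T$ and $T'$. The left side telescopes, so
\begin{equation}
\sum_{k\geq0}\eps_k\,P(\tau_k\leq a/\eps_k)^2\leq2/c .
\end{equation}
On the other hand $\sum_k\eps_k=\infty$, because $E[\rho^d]\leq4^d+\sum_{k\geq0}4^{(k+2)d}\pi_k$. This proves the lemma, and with it Theorem~\ref{surv}.
\qed

\section{Anisotropic percolation with random range}\label{s3}

\noindent Theorem~\ref{sub} follows from a bound on the mean size of a horizontal cluster. Theorem~\ref{super} is a second application of Proposition~\ref{prop}.

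\subsection{Proof of Theorem~\ref{sub}}

\noindent Identify the first coordinate axis with $\Z$. Let $C$ be the set of vertices reached from $0$ by open horizontal paths of $G_{\mathbf N}$, including $0$, and let $\chi=E|C|$. Call $j\in\Z$ a \emph{cut} if no open bond of $G_{\mathbf N}$ goes from $(-\infty,j)$ to $[j,\infty)$. Then
\begin{equation}
b:=P(0\text{ is a cut})=\prod_{i\geq1}E\big[(1-p)^{(N-i+1)^+}\big]>0,
\end{equation}
because the $i$-th factor is positive and at least $1-P(N\geq i)$, and $\sum_iP(N\geq i)<\infty$.

The event that $0$ is a cut involves only bonds and ranges at negative vertices, so it is independent of $C$. If $j\in C$, there is no cut in $\{1,\dots,j\}$. By translation invariance,
\begin{equation}
b\chi=\sum_{j\geq0}P(0\text{ is a cut},\ j\in C)\leq\sum_{j\geq0}P\big(-j\text{ is the largest cut in }(-\infty,0]\big)\leq1 .
\end{equation}
An oriented path with $n$ vertical bonds visits $n+1$ distinct horizontal lines. By independence, the expected number of vertices reached from $o$ by such open paths is at most $\chi\,((d-1)q\chi)^n$. This is summable in $n$ when $q<b/(d-1)$, and then $\theta(p,q)=0$.
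\qed

\subsection{Proof of Theorem~\ref{super}}

\noindent It suffices to work in the plane spanned by $\vec e_1$ and $\vec e_2$, where we construct the discrete model of Subsection~\ref{s22} on $\Z\times\Z$. Choose an integer $M$ such that $s:=1-(1-p)^M\geq s_0$, and assign to the site $(x,n)$ the segment
\begin{equation}
S_{x,n}=\{Mx-M+1,\dots,Mx\}\times\{n\}.
\end{equation}
Call $(x,n)$ \emph{steady} if the $M-1$ bonds of length one inside $S_{x,n}$, and the vertical bond from $(Mx,n)$ to $(Mx,n+1)$, are all open bonds of $G_{\mathbf N}$. This has probability $q\,(pP(N\geq1))^{M-1}>0$. Give $(x,n)$ the radius $\lfloor N_{(Mx,n+1)}/M\rfloor$ if it is steady, and $0$ otherwise. For $y>x$, mark the bond from $(x,n)$ to $(y,n+1)$ if at least one of the $M$ horizontal bonds from $(Mx,n+1)$ to $S_{y,n+1}$ is open, whether or not it belongs to $G_{\mathbf N}$.

The ranges and horizontal bonds that determine steadiness are at vertices whose first coordinate is not a multiple of $M$. All the others we have used are at vertices whose first coordinate is a multiple of $M$. So no variable is used twice, and the radii and marks are independent, with $E\rho=\infty$.

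If the bond from $(x,n)$ to $(y,n+1)$ is open in the discrete model, then every vertex of $S_{x,n}$ is joined to some vertex of $S_{y,n+1}$ by an open path of $G_{\mathbf N}$. Since $o\in S_{0,0}$, Proposition~\ref{prop} gives $\theta(p,q)>0$.
\qed

\end{document}
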